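\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title[Kruglov operator and random permutations]{Sharp comparison of the Kruglov operator with operators defined by random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a separable or maximal r.i.\ space $E$, the Kruglov operator $K$ is known to be bounded exactly when certain operators $T_n$, defined by random permutations, are uniformly bounded. We prove that $\|T_n\|_E\to\|K\|_E$ and that $\|K\|_E\le\sup_n\|T_n\|_E\le\frac{2e}{e+2}\|K\|_E$. Both constants are optimal, and we also find the optimal constant for each $n$. The same constants govern the Kwapie\'n--Sch\"utt inequality for arbitrary matrices. An example shows that the assumption on $E$ cannot be removed.
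\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Poisson random variable with mean $1$ and let $\omega_1,\omega_2,\dots$ be uniformly distributed on $[0,1]$, all these variables being independent. The \emph{Kruglov operator} is given by
$$Kf=\sum_{j=1}^N f(\omega_j),\qquad f\in L_1[0,1].$$

\begin{defi}
A rearrangement invariant (r.i.) space $E$ on $[0,1]$ has the Kruglov property if $Kf\in E$ for all $f\in E$.
\end{defi}

The notion is due to Braverman \cite{Br} and originates in the work of Kruglov \cite{Kr}. The operator $K$ was introduced by Astashkin and Sukochev \cite{AS1}, who used it to extend the Johnson--Schechtman inequality \cite{JS} for sums of independent functions. The Kruglov property means that the norm $\|K\|_E$ of $K$ in $E$ is finite.

A second family of operators comes from the combinatorial inequalities of Kwapie\'n and Sch\"utt \cite{KS}. Let $\pi$ be a uniformly distributed permutation of $[n]=\{1,\dots,n\}$. For $f\in L_1[0,1]$ put
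$$T_nf=\sum_{i:\,\pi(i)=i}(B_nf)_i,\qquad\text{where}\quad (B_nf)_i=n\int_{(i-1)/n}^{i/n}f(t)\,dt.$$
Astashkin, Zanin, Semenov and Sukochev \cite[Theorem 10 and Remark 11]{AZSS} proved that a separable or maximal r.i.\ space $E$ has the Kruglov property if and only if $\sup_n\|T_n\|_E<\infty$. Their estimate is
\begin{equation}\label{old}
\tfrac13\|K\|_E\le\sup_n\|T_n\|_E\le24\|K\|_E,
\end{equation}
and we know of no later improvement.

In the first part of this paper we obtain the exact form of \eqref{old}. Theorem~\ref{main} states that
\begin{equation}\label{new}
\lim_{n\to\infty}\|T_n\|_E=\|K\|_E,\qquad \|K\|_E\le\sup_n\|T_n\|_E\le\frac{2e}{e+2}\,\|K\|_E,
\end{equation}
where $2e/(e+2)=1.152\ldots$. Every ratio allowed by \eqref{new} occurs in some space. We also determine, for each $n$, the least constant $c_n$ such that $\|T_n\|_E\le c_n\|K\|_E$ for all $E$. The proof rests on a coupling of the set of fixed points of $\pi$ with a Poisson sample. It combines a monotone coupling of the two sample sizes with Hoeffding's idea \cite{Ho} for comparing sampling with and without replacement.

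The second part deals with the sums $A_nx=\sum_{i=1}^nx_{i,\pi(i)}$, where $x$ is a nonnegative $n\times n$ matrix. Let $x_1^*\ge\dots\ge x_{n^2}^*$ be its entries, and set
$$Ux=\sum_{k=1}^nx_k^*\chi_{(\frac{k-1}n,\frac kn)},\qquad [x]_E=\|Ux\|_E+\frac1n\sum_{k=n+1}^{n^2}x_k^*.$$
Semenov showed that $\|A_nx\|_E\ge\frac1{12}[x]_E$ (see \cite[inequality (1)]{MS}). Montgomery-Smith and Semenov \cite[Theorem 7 and Corollary 8]{MS} reduced the converse estimate to diagonal matrices with the loss of a factor $7$. They treat general $\ell_q$-sums, and for $q=1$ their argument loses a factor $2$. Combined with \eqref{old}, this gives the converse estimate in spaces with the Kruglov property \cite[Corollary 12]{AZSS}. We prove that
$$\tfrac12[x]_E\le\|A_nx\|_E\le\|T_n\|_E\,[x]_E\le\frac{2e}{e+2}\,\|K\|_E\,[x]_E,$$
again with optimal constants (Corollary~\ref{KScor}). Here we rely on a lemma from \cite{MS} and refine the convexity argument of that paper so that nothing is lost. It follows that the best constant in the Johnson--Schechtman inequality equals $\|K\|_E$ (Corollary~\ref{JScor}). In \cite[Theorem 1]{AS2} this was shown up to a universal factor.

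Finally, we ask whether $E$ has to be separable or maximal. Theorem~\ref{general} shows that without this assumption \eqref{new} holds with $\|K\|_{E''}$ in place of $\|K\|_E$, while the equivalence proved in \cite{AZSS} becomes false.

\section{Definitions and notation}

We write $f^*$ for the nonincreasing rearrangement of $|f|$ and put $f^{**}(t)=\frac1t\int_0^tf^*(s)\,ds$. The relation $f\prec g$ means that $f^{**}\le g^{**}$ on $(0,1]$. For nonnegative $f$ and $g$ it is equivalent to $\EE(f-\tau)_+\le\EE(g-\tau)_+$ for all $\tau\ge0$. The set $\{f:f\prec g\}$ is convex and contains all conditional expectations of $g$.

An r.i.\ space is a Banach space $E$ of measurable functions on $[0,1]$ in which $g\in E$ and $f^*\le g^*$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. We normalize it by $\|1\|_E=1$, so that $\|f\|_{L_1}\le\|f\|_E$. The norm of a random variable on any probability space is that of its rearrangement. A vector $a\in\R^n$ is identified with the function equal to $a_i$ on $(\frac{i-1}n,\frac in)$; thus $B_n$ is a conditional expectation and $T_n=T_nB_n$. Norms of functions outside $E$, and of operators not bounded in $E$, are taken to be $+\infty$.

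The space $E$ is \emph{maximal} if it coincides isometrically with its second K\"othe dual $E''$. Except in Section~\ref{last}, all spaces are assumed separable or maximal, as in \cite{AZSS}. They have the following standard properties (see \cite[Chapter II]{KPS}, \cite[\S2.a]{LT} and, for (c), \cite[Proposition 1.5]{Br}).
\begin{enumerate}
\item[(a)] If $f\prec g$, then $\|f\|_E\le\|g\|_E$.
\item[(b)] The inclusion $E\subset E''$ is isometric. If $E$ is separable, then it is the closure of $L_\infty$ in $E''$, and $\|\chi_{(0,s)}\|_E\to0$ as $s\to0$.
\item[(c)] If $f_n\Rightarrow f$ (convergence in distribution), then $\|f\|_{E''}\le\liminf_n\|f_n\|_E$.
\end{enumerate}

The operators $K$ and $T_n$ are positive and preserve the integral. We have $K1=N$, and $K\chi_{(0,s)}$ is a Poisson variable with mean $s$. The variable $M_n=T_n1$ is the number of fixed points of $\pi$. Recall from \cite[Chapter IV]{Fe} that $\EE\binom{M_n}{j}=1/j!$ for $j\le n$ and that
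\begin{equation}\label{law}
\PP(M_n=k)=\frac1{k!}\sum_{i=0}^{n-k}\frac{(-1)^i}{i!}\qquad(0\le k\le n).
\end{equation}
In particular, $M_n$ never equals $n-1$.

The constants of our main theorem are
$$c_n=\frac{n}{n-1+\rho_n},\qquad\text{where}\quad\rho_n=n!\,\EE(N-n+1)_+=\frac1e\sum_{j=0}^\infty\frac{(j+1)\,n!}{(n+j)!}.$$
The sequence $\rho_n$ decreases to $1/e$, and
$$\rho_1=1,\qquad\rho_2=\frac2e,\qquad\rho_3=\frac{18}e-6<\frac23,\qquad\rho_4=\frac{132}e-48.$$
The quantity $1-1/c_n=(1-\rho_n)/n$ exceeds $0.132$ for $n=2$. It is less than $0.127$ for $n=3,4$, and less than $(1-1/e)/5<0.127$ for $n\ge5$. Hence
\begin{equation}\label{cn}
\max_nc_n=c_2=\frac{2e}{e+2},\qquad\lim_{n\to\infty}c_n=1.
\end{equation}

\section{Fixed points of a random permutation and the Poisson law}

We first compare $M_n$ with $N$.

\begin{lem}\label{sizes}
Realize $M=M_n$ and $N$ as nonincreasing functions on $(0,1)$. Then
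\begin{enumerate}
\item $\EE(N\mid M=n)=N^{**}(1/n!)=n/c_n$;
\item $\EE(\min(M,N)\mid M=k)\ge k/c_n$ for $1\le k\le n-2$;
\item $\PP(M\ne N)\to0$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\le k\le n$ the inclusion--exclusion formula gives
\begin{equation}\label{tailM}
\PP(M\ge k)=\sum_{j=k}^n(-1)^{j-k}\binom{j-1}{k-1}\frac1{j!}=\frac1{(k-1)!}\sum_{i=0}^{n-k}\frac{(-1)^i}{i!\,(k+i)},
\end{equation}
whereas for all $k\ge1$
\begin{equation}\label{tailN}
\PP(N\ge k)=\frac1{(k-1)!}\int_0^1u^{k-1}e^{-u}\,du=\frac1{(k-1)!}\sum_{i=0}^{\infty}\frac{(-1)^i}{i!\,(k+i)}.
\end{equation}
The terms alternate in sign and decrease in modulus, so both probabilities are at most $1/k!$. On the other hand, $\PP(N\ge k-1)\ge1/k!$. This is trivial for $k=1$, and for $k\ge2$ we have $\PP(k-1\le N\le k)=(k+1)/(e\,k!)$. As $M$ and $N$ are nonincreasing, it follows that $N\ge M-1$ almost everywhere.

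1. Up to a null set, $\{M=n\}$ is the interval $(0,1/n!)$. On it $N\ge n-1$, and it contains $\{N\ge n\}$. Therefore
$$\EE(N\mid M=n)=N^{**}(1/n!)=n-1+n!\,\EE(N-n+1)_+=n/c_n.$$

2. Put $d=n-k\ge2$. Since $N\ge M-1$,
$$\EE\big[(k-N)_+\chi_{\{M=k\}}\big]\le\PP(M\ge k>N)=\big(\PP(M\ge k)-\PP(N\ge k)\big)_+.$$
By \eqref{tailM} and \eqref{tailN}, the right-hand side vanishes for odd $d$, and for even $d$ it is at most
$$\frac1{(k-1)!\,(d+1)!\,(n+1)}.$$
By \eqref{law}, $k!\,\PP(M=k)$ equals $1/2$ if $d=2$ and exceeds $1/e$ if $d\ge4$ is even. In both cases it is at least $3/(d+1)!$. Here $n\ge3$, so $\rho_n<2/3$, and we obtain
$$\EE\big((k-N)_+\mid M=k\big)\le\frac{k}{3(n+1)}\le\frac{(1-\rho_n)k}{n}=k-\frac k{c_n}.$$
It remains to note that $\min(k,N)=k-(k-N)_+$.

3. We have $\PP(M\ne N)\le\sum_{k\ge1}|\PP(M\ge k)-\PP(N\ge k)|$. The $k$th term is at most $1/k!$ and tends to zero by \eqref{tailM} and \eqref{tailN}.
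\end{proof}

The next lemma replaces the estimates of distribution functions used in \cite{AZSS}.

\begin{lem}\label{key}
Let $0\le f\in L_1[0,1]$. Then $T_nf\prec c_nKf$ for every $n$, and $T_nf\Rightarrow Kf$ as $n\to\infty$.
\end{lem}

\begin{proof}
Put $a=B_nf$. Take the pair $(M,N)$ from Lemma~\ref{sizes} and, independently of it, a sequence $\xi_1,\xi_2,\dots$ of independent uniform elements of $[n]$. Set
$$L=\min(M,N)\ \text{ if }M<n,\qquad L=N\ \text{ if }M=n.$$
Given all these variables, choose $F$ uniformly among the $M$-element subsets of $[n]$ that contain $\xi_1,\dots,\xi_L$. Such subsets exist, because either $L\le M$ or $M=n$. Define
$$X=\sum_{i\in F}a_i,\qquad Y=\sum_{j=1}^Na_{\xi_j}.$$
Clearly $Y$ is distributed as $Ka$.

Conditionally on $(M,N)$, the law of $(F,\xi_1,\dots,\xi_L)$ is invariant under every relabelling of $[n]$. This has two consequences. First, given $(M,N)$, the set $F$ is uniform among the subsets of size $M$. Thus $F$ and $N$ are conditionally independent given $M$. Moreover, $F$ has the law of the set of fixed points of $\pi$, which is also uniform given its size. So $X$ is distributed as $T_nf$. Second, given $(M,N,F)$, each $\xi_j$ with $j\le L$ is uniform on $F$.

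Since $a\ge0$ and $L\le N$, on the event $\{M\ge1\}$ we get $\EE(Y\mid M,N,F)\ge(L/M)X$. Now $M=|F|$, and $L$ is a function of $(M,N)$. By the conditional independence and Lemma~\ref{sizes},
$$\EE(Y\mid F)\ge\frac{\EE(L\mid M)}{M}\,X\ge\frac X{c_n}.$$
On $\{M=0\}$ we have $X=0$. Hence $X\le c_n\EE(Y\mid F)$ everywhere, and so $T_nf\prec c_nKa$. Finally, $Ka\prec Kf$, because $Ka$ is the conditional expectation of $Kf$ given $N$ and the integers $\lceil n\omega_j\rceil$, $j\ge1$. This proves the first assertion.

If $M=N$ and $\xi_1,\dots,\xi_N$ are distinct, then $F=\{\xi_1,\dots,\xi_N\}$ and $X=Y$. Consequently,
$$\PP(X\ne Y)\le\PP(M\ne N)+\frac1n\,\EE\binom N2\to0.$$
Since also $\|KB_nf-Kf\|_{L_1}\le\|B_nf-f\|_{L_1}\to0$, the second assertion follows.
\end{proof}

\section{The norms of the operators $K$ and $T_n$}

\begin{thm}\label{main}
Let $E$ be a separable or maximal r.i.\ space. Then
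\begin{enumerate}
\item $\|T_n\|_E\le c_n\|K\|_E$ for every $n$;
\item $\lim_{n\to\infty}\|T_n\|_E=\|K\|_E$, whether this norm is finite or not;
\item $\|K\|_E\le\sup_n\|T_n\|_E\le\frac{2e}{e+2}\|K\|_E$.
\end{enumerate}
These estimates are sharp. For each $n$ there is a space $E$ with $\|T_n\|_E=c_n\|K\|_E<\infty$. For each $\theta\in[1,\frac{2e}{e+2}]$ there is a space $E$ with $\sup_n\|T_n\|_E=\theta\|K\|_E<\infty$.
\end{thm}

We need to pass from $E''$ back to $E$. This step also occurs in the proof of \cite[Theorem 10]{AZSS}; the argument below is more direct.

\begin{lem}\label{sep}
If $\|Kf\|_{E''}\le C\|f\|_E$ for all $f\in E$, where $C<\infty$, then $\|K\|_E\le C$.
\end{lem}

\begin{proof}
By (b), we may suppose that $E$ is separable, and only the inclusion $K(E)\subset E$ needs proof. Fix $s\in(0,1)$ and let $N_s=K\chi_{(0,s)}$. There is $k_0\ge1$ such that
$$\PP(N\ge2k)\le\frac1{(2k)!}\le e^{-s}\frac{s^k}{k!}\le\PP(N_s\ge k)\qquad(k\ge k_0).$$
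For $\tau\ge0$ and $k=\lfloor\tau/2\rfloor+1$ this gives
$$\PP(N>2k_0+\tau)\le\PP\big(N\ge2(k+k_0-1)\big)\le\PP(N_s\ge k)=\PP(2N_s>\tau).$$
Hence $\|(N-2k_0)_+\|_{E''}\le2\|N_s\|_{E''}\le2C\|\chi_{(0,s)}\|_E$. Letting $s\to0$, we see that $N$ lies in the closure of $L_\infty$ in $E''$, that is, $N\in E$. Since $|Kf|\le\|f\|_{L_\infty}N$, the operator $K$ maps $L_\infty$ into $E$. As $L_\infty$ is dense in $E$ and $E$ is closed in $E''$, we conclude that $K(E)\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All the operators are positive, so it is enough to consider nonnegative functions. Assertion (1) follows from Lemma~\ref{key} and (a). Together with \eqref{cn}, it yields the upper estimate in (3) and the inequality $\limsup_n\|T_n\|_E\le\|K\|_E$.

Suppose that $C=\liminf_n\|T_n\|_E$ is finite. By Lemma~\ref{key} and (c), $\|Kf\|_{E''}\le C\|f\|_E$ for $f\in E$. Lemma~\ref{sep} then gives $\|K\|_E\le C$. This proves (2), and with it the lower estimate in (3).

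We turn to sharpness. For $0<t\le1$ let $E_t$ be the space $L_1$ with the norm $f^{**}(t)$; it is a maximal r.i.\ space. Let $R$ be either $K$ or $T_n$, let $f\ge0$ and put $h=f^*(t)$. Then $f\le(f-h)_++h$ and $f^{**}(t)=t^{-1}\|(f-h)_+\|_{L_1}+h$. Since $(R1)^{**}(t)\ge\EE R1=1$, we get
$$(Rf)^{**}(t)\le t^{-1}\|(f-h)_+\|_{L_1}+h\,(R1)^{**}(t)\le(R1)^{**}(t)\,f^{**}(t),$$
with equality for $f=1$. Thus
$$\|K\|_{E_t}=N^{**}(t),\qquad\|T_n\|_{E_t}=M_n^{**}(t).$$
For $t=1/n!$ these norms are $n/c_n$ and $n$ by Lemma~\ref{sizes}, so (1) is an equality. For $1/2\le t\le1$ we have $M_n^{**}(t)\le1/t=M_2^{**}(t)$ for all $n$, and therefore
$$\frac{\sup_n\|T_n\|_{E_t}}{\|K\|_{E_t}}=\Big(\int_0^tN^*(u)\,du\Big)^{-1}.$$
This continuous function of $t$ equals $c_2$ at $t=1/2$ and $1$ at $t=1$.
\end{proof}

\begin{rem}
The same proof gives assertions (1)--(3) for the norms of $K$ and $T_n$ as operators from $E$ into any maximal r.i.\ space.
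\end{rem}

In $L_p$ the norms can be computed.

\begin{cor}\label{Lp}
For $1\le p<\infty$ we have $\|T_n\|_{L_p}=\|M_n\|_{L_p}$, $\|K\|_{L_p}=\|N\|_{L_p}$ and
$$\sup_n\|T_n\|_{L_p}=\|M_{\lceil p\rceil}\|_{L_p}.$$
The supremum equals $2^{1-1/p}$ for $p\le2$. For integer $p$ it is the $p$th root of the $p$th Bell number.
\end{cor}

\begin{proof}
Let $0\le a\in\R^n$. H\"older's inequality gives $(T_na)^p\le M_n^{p-1}T_n(a^p)$, and $\EE(T_n(a^p)\mid M_n)=M_n\|a\|_{L_p}^p$. Hence $\|T_n\|_{L_p}\le\|M_n\|_{L_p}$, with equality attained at $a=1$. The same argument applies to $K$.

Put $\phi(u)=u^p$ and $m=\lceil p\rceil$, and let $\Delta$ be the forward difference operator. By Newton's formula,
$$\EE M_n^p=\sum_{k=1}^n\Delta^k\phi(0)\,\EE\binom{M_n}k=\sum_{k=1}^n\frac{\Delta^k\phi(0)}{k!}.$$
Each $\Delta^k\phi(u)$, $u\ge0$, is a value of $\phi^{(k)}$ on $(0,\infty)$. So the terms with $k\le m$ are positive, and $(-1)^{k-m}\Delta^k\phi(u)\ge0$ for $k\ge m$. For such $k$ the numbers $d_k=(-1)^{k-m}\Delta^k\phi(0)$ satisfy $d_k-d_{k+1}=(-1)^{k-m}\Delta^k\phi(1)\ge0$. Thus from $k=m$ on the terms alternate in sign and do not increase in modulus, and the partial sums are largest at $n=m$. Finally, $\EE M_2^p=2^{p-1}$, and for integer $p$ the terms $\Delta^k\phi(0)/k!$ are the Stirling numbers of the second kind.
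\end{proof}

\section{Random diagonals of arbitrary matrices}

Let $x$ be a nonnegative $n\times n$ matrix, and put $s_k=x_1^*+\dots+x_k^*$ and $s=s_{n^2}$. The function $\lambda\mapsto\sum_{k\le n}\max(x_k^*,\lambda)$ is continuous and strictly increasing on $[x_n^*,\infty)$, and its initial value is $s_n\le s$. So it takes the value $s$ at exactly one point $\lambda\ge x_n^*$. With this $\lambda$ define
$$\tilde x=\big(\max(x_k^*,\lambda)\big)_{k=1}^n\in\R^n.$$
The same levelling of a vector appears in the formula for the $k$-support norm \cite{AFS}. If $x$ has at most $n$ nonzero entries, then $\tilde x=Ux$.

\begin{thm}\label{matrix}
Every nonnegative $n\times n$ matrix $x$ satisfies
$$\tilde x\prec A_nx\prec T_n\tilde x\prec c_nK\tilde x.$$
\end{thm}

For a given $\tilde x$, the first relation is attained by a matrix with a single nonzero row and the second by a diagonal matrix. The proof uses two lemmas. The first is due to Montgomery-Smith and Semenov \cite[Lemma 2 and the proof of Theorem 7]{MS}, and we recall their argument.

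\begin{lem}\label{sparse}
If $x\ge0$ has at most $n$ nonzero entries, then $A_nx\prec T_nUx$.
\end{lem}

\begin{proof}
Suppose that row $i$ has two or more nonzero entries, one of them being $x_{ij}$. Then some row $i'$ vanishes. Let $y$ be obtained from $x$ by moving $x_{ij}$ to the position $(i',j)$. Group the permutations into pairs that differ by exchanging the values at $i$ and $i'$. If $j$ is not one of these two values, then $A_nx$ and $A_ny$ agree on the pair. If the two values are $j$ and $l$, then for some $w\ge0$ the function $A_nx$ takes the values $w+x_{ij}$ and $w+x_{il}$ on the pair, while $A_ny$ takes the values $w$ and $w+x_{ij}+x_{il}$. By convexity, $\EE(A_nx-\tau)_+\le\EE(A_ny-\tau)_+$ for all $\tau$, that is, $A_nx\prec A_ny$.

After finitely many such moves every row has at most one nonzero entry. We then treat the columns in the same way, moving entries inside their rows. The resulting matrix becomes diagonal after a permutation of rows and columns, which does not affect the law of $A_n$.
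\end{proof}

\begin{lem}\label{least}
Let $g\in L_1[0,1]$ satisfy $\|g\|_{L_1}\ge s/n$ and $\int_0^{k/n}g^*\ge s_k/n$ for $1\le k<n$. Then $\tilde x\prec g$.
\end{lem}

\begin{proof}
We have $\tilde x=(x_1^*,\dots,x_r^*,\lambda,\dots,\lambda)$ for some $r<n$. So $t\mapsto\int_0^t\tilde x$ is the piecewise linear function with the nodes $0,1/n,\dots,r/n,1$ and the values $0,s_1/n,\dots,s_r/n,s/n$. The concave function $t\mapsto\int_0^tg^*$ dominates it at the nodes, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
Each cell $(i,j)$ lies on the graph of $\pi$ with probability $1/n$, so $\EE A_nx=s/n$. Let $k<n$, and let $D$ be the event that the graph meets one of $k$ cells carrying the entries $x_1^*,\dots,x_k^*$. Then $\PP(D)\le k/n$ and $\EE(\chi_DA_nx)\ge s_k/n$. Lemma~\ref{least} now shows that $\tilde x\prec A_nx$.

Next, regard $x$ as a vector of $\R^{n^2}$ and compare it with $z=(\tilde x,0,\dots,0)\in\R^{n^2}$. Both have the sum $s$. The sum of the $k$ largest coordinates of $z$ is at least $s_k$ for $k\le n$, and equals $s$ for $k>n$. Thus $z$ majorizes $x$. By the theorems of Hardy--Littlewood--P\'olya and Birkhoff \cite[Chapter 2]{MO}, $x$ is a convex combination of permutations of $z$. Each of these is a matrix $y$ with at most $n$ nonzero entries and $Uy=\tilde x$, so that $A_ny\prec T_n\tilde x$ by Lemma~\ref{sparse}. Since $A_n$ is linear, $A_nx\prec T_n\tilde x$. The last relation is contained in Lemma~\ref{key}.
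\end{proof}

\begin{cor}\label{KScor}
For every nonnegative $n\times n$ matrix $x$,
$$\tfrac12[x]_E\le\|\tilde x\|_E\le\|A_nx\|_E\le\|T_n\|_E\|\tilde x\|_E\le\|T_n\|_E[x]_E.$$
For all $E$ and $n$, the least constant in the inequality $\|A_nx\|_E\le C[x]_E$ is $\|T_n\|_E$. In particular,
$$\|A_nx\|_E\le c_n\|K\|_E[x]_E\le\frac{2e}{e+2}\|K\|_E[x]_E.$$
The constants $c_n$ and $\frac{2e}{e+2}$, as well as the constant $\frac12$ in $\frac12[x]_E\le\|A_nx\|_E$, cannot be improved in the class of all spaces $E$.
\end{cor}

\begin{proof}
Let $\mu=(s-s_n)/n$. Lemma~\ref{least} gives $\tilde x\prec Ux+\mu$, whence $\|\tilde x\|_E\le[x]_E$. Further, $\|\tilde x\|_E\ge\|Ux\|_E$ and $\|\tilde x\|_E\ge\|\tilde x\|_{L_1}\ge\mu$, whence $2\|\tilde x\|_E\ge[x]_E$. The remaining inequalities follow from Theorems~\ref{matrix} and~\ref{main}.

If $x$ is diagonal with the diagonal $a$, then $A_nx=T_na$ and $[x]_E=\|a\|_E$. So the constant $\|T_n\|_E$ is exact, and $c_n$ and $\frac{2e}{e+2}$ are sharp by Theorem~\ref{main}.

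For the lower estimate, let $E$ be $L_\infty$ with the norm $\max(\|f\|_{L_1},n^{-1/2}\|f\|_{L_\infty})$. Let $x_{11}=\sqrt n+1/n$, and let all other entries be $1/n$. Then $A_nx=1+\sqrt n\,\chi_{\{\pi(1)=1\}}$. Hence $\|A_nx\|_E=1+n^{-1/2}$, while $[x]_E\ge2-1/n$.
\end{proof}

Since $|A_nx|\le A_n|x|$, the upper estimates extend to matrices with entries of arbitrary sign. For $E=L_p$, the best constant independent of $n$ is given by Corollary~\ref{Lp}.

We now pass to independent functions. For $f_1,\dots,f_m\in E$, define their disjoint sum $F$ on $(0,\infty)$ by $F(k-1+t)=f_k(t)$ for $0<t<1$ and $1\le k\le m$, and by $F=0$ on $(m,\infty)$.

\begin{cor}\label{JScor}
The least constant $C$ such that
$$\Big\|\sum_{k=1}^mf_k\Big\|_E\le C\Big(\|F^*\chi_{(0,1)}\|_E+\int_1^\infty F^*(t)\,dt\Big)$$
for all finite families of independent functions $f_k\in E$ is equal to $\|K\|_E$.
\end{cor}

\begin{proof}
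We may assume that $f_k\ge0$. For $n\ge m$ let $x$ be the $n\times n$ matrix whose first $m$ rows are $B_nf_1,\dots,B_nf_m$ and whose other rows vanish. Each $s_k/n$ is the integral of $F$ over a set of measure at most $k/n$, and $s/n=\int_0^\infty F$. So Lemma~\ref{least} applies to $g=F^*\chi_{(0,1)}+\int_1^\infty F^*$, and
$$\|A_nx\|_E\le c_n\|K\|_E\|\tilde x\|_E\le c_n\|K\|_E\|g\|_E.$$
The vector $(\pi(1),\dots,\pi(m))$ is distributed as $m$ independent uniform elements of $[n]$ conditioned to be distinct, and the probability of this condition tends to $1$. Also $B_nf_k\to f_k$ in $L_1$. Hence $A_nx\Rightarrow\sum_kf_k$ as $n\to\infty$. By (b), (c) and \eqref{cn}, the inequality holds with $C=\|K\|_E$.

For the converse we follow \cite[Theorem 1(i)]{AS2}. Given $f\in E$, take $m$ independent copies of $f(mt)\chi_{(0,1/m)}(t)$. Then $F^*=f^*$, and the sum of the copies converges in distribution to $Kf$ as $m\to\infty$. Thus $\|Kf\|_{E''}\le C\|f\|_E$, and $\|K\|_E\le C$ by Lemma~\ref{sep}.
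\end{proof}

\begin{rem}
Let $N_{ij}$ be independent Poisson variables with mean $1/n$. If $x\ge0$ has at most $n$ nonzero entries, then $K\tilde x$ is distributed as $Z=\sum_{i,j}x_{ij}N_{ij}$, and so $A_nx\prec\frac{2e}{e+2}Z$. We do not know whether this relation holds for all nonnegative matrices.
\end{rem}

\section{Spaces which are neither separable nor maximal}\label{last}

In this section the standing assumption on $E$ is dropped.

\begin{thm}\label{general}
\begin{enumerate}
\item For an arbitrary r.i.\ space $E$ we have $\|T_n\|_E=\|T_n\|_{E''}$. Consequently, assertions (1)--(3) of Theorem~\ref{main} hold with $\|K\|_{E''}$ in place of $\|K\|_E$.
\item There is an r.i.\ space $E$ with property (a) such that $\sup_n\|T_n\|_E<\infty$, but $E$ fails the Kruglov property.
\end{enumerate}
\end{thm}

\begin{proof}
1. We first check that $\|B_mf\|_E\le\|f\|_E$. We may assume that $f$ is nonnegative and does not increase on any of the intervals $(\frac{i-1}m,\frac im)$. Let $f_l$ be equal to the infimum of $f$ on each interval $(\frac{j-1}{ml},\frac j{ml})$. Then $B_mf_l$ is an average of $l$ rearrangements of $f_l$, obtained by cyclic shifts inside the longer intervals. So $\|B_mf_l\|_E\le\|f\|_E$, and $B_mf_l\to B_mf$ in $\R^m$ as $l\to\infty$.

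Now let $u\in\R^m$. Choose $v\in\R^m$ such that $\int uv=\|u\|_E$ and $\int wv\le\|w\|_E$ for all $w\in\R^m$. For $f\in E$ we have $\int fv=\int(B_mf)v\le\|f\|_E$. Thus $\|v\|_{E'}\le1$, and so $\|u\|_{E''}=\|u\|_E$. Since $T_n=T_nB_n$, in both spaces the norm of $T_n$ is attained on $\R^n$, and $T_na$ is equimeasurable with a vector of $\R^{n!}$. Hence $\|T_n\|_E=\|T_n\|_{E''}$, and Theorem~\ref{main} applies to the maximal space $E''$.

2. Let $G$ be the Marcinkiewicz space with the norm $\sup_{0<t\le1}f^{**}(t)/\ln(e/t)$. It is maximal and coincides with the Orlicz space $\exp L_1$ up to equivalence of norms. Therefore $\|K\|_G<\infty$ (see \cite{Kr,Br,AS1}). Put
$$t_j=e^{-\ell_j},\qquad u_j=\frac{t_j^{\,j}}{e\,j!},$$
where the numbers $\ell_j\ge j$ increase so fast that $(1+\ell_{j+1})t_{j+1}\le u_j$. Then $t_{j+1}<u_j<t_j$ and
\begin{equation}\label{logs}
j\ell_j\le\ln(e/u_j)=2+j\ell_j+\ln j!\le4j\ell_j.
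\end{equation}
Consider, with the norm of $G$, the space
$$E=\Big\{f\in G:\ \lim_{j\to\infty}\frac{f^{**}(u_j)}{\ln(e/u_j)}=0\Big\}.$$
It is the kernel of a continuous seminorm on $G$ that is monotone with respect to $\prec$. So $E$ is an r.i.\ space with property (a), and it contains $L_\infty$. The operators $T_n$ take values in $L_\infty$, whence $\|T_n\|_E\le\|T_n\|_G\le c_2\|K\|_G$ for all $n$.

Let $f=\ell_j$ on $(t_{j+1},t_j]$ for $j\ge1$, and $f=0$ on $(t_1,1]$. This function is nonincreasing and $f(t)\le\ln(1/t)$, so $f\in G$. Moreover,
$$\int_0^{u_j}f(t)\,dt\le(1+\ell_{j+1})t_{j+1}+u_j\ell_j\le(1+\ell_j)u_j.$$
By \eqref{logs}, $f^{**}(u_j)/\ln(e/u_j)\le2/j$, and thus $f\in E$. On the other hand, $Kf\ge\ell_jK\chi_{(0,t_j)}$, and the Poisson variable $K\chi_{(0,t_j)}$ equals $j$ with probability $e^{-t_j}t_j^{\,j}/j!\ge u_j$. Hence
$$(Kf)^{**}(u_j)\ge j\ell_j\ge\tfrac14\ln(e/u_j)\qquad(j\ge1),$$
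and $Kf\notin E$.
\end{proof}

\end{document}
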